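# The No-Negative Mode Theorem for Several Fields and Arbitrary Vacuum Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka's no-negative mode theorem concerns the least-action O(4)-symmetric bounce of one scalar field in a de Sitter double well. We prove it for any number of fields, any complete field-space metric and any smooth potential with compact sublevel sets. The false vacuum may be de Sitter, Minkowski or anti-de Sitter, and the other vacua may have energies of either sign. We show that a dominant bounce exists whenever some bounce has smaller action than the Hawking–Moss instanton. Every dominant bounce is free of turning points, of negative modes of the Hamiltonian-reduced action, and of supercritical supercurvature modes. For Minkowski and anti-de Sitter vacua we also obtain Coleman's theorem with gravity: the Lagrangian fluctuation operator has exactly one negative mode whenever its kinetic term is positive. The proof establishes that Espinosa's tunneling action has an absolute minimum at the dominant bounce, and identifies its Hessian with the reduced action.

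## I. INTRODUCTION

A bounce describes a decay only if its fluctuations supply one factor of $i$ [1]. Without gravity, Coleman showed that the relevant bounce has exactly one negative mode [2]. For the Coleman–De Luccia bounce [3], the count depends on how the constraints are solved. In the Lagrangian reduction, the kinetic term contains a factor $Q$ which can become negative, and infinitely many negative modes then appear [4,5]. In the Hamiltonian reduction of Ref. [6], the factor $i$ comes from a conformal rotation, so the remaining operator should have no negative mode.

Tanaka proved the latter property for the least-action bounce of one field in a de Sitter double well [7]. It is equivalent to the absence of supercritical supercurvature modes in open inflation [8]. His proof uses the topology of two curves in a plane, and so is tied to a single field.

Later work has mainly compared reductions of the single-field problem. Ref. [9] uses Tanaka's theorem to obtain one negative mode in another variable; see also Ref. [10]. For asymptotically flat bounces, numerical examples show one negative mode when $Q>0$ and infinitely many otherwise [5,11]. Ivo treated de Sitter bounces covariantly at small backreaction [12]. Ookouchi matched the rapid modes with those of the false vacuum, and found a relative count of one in numerical examples [13]. We know of no general theorem for several fields, or for a Minkowski or anti-de Sitter false vacuum.

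The present paper supplies such a theorem. Roughly, it says: *whatever the number of fields and the signs of the vacuum energies, the O(4)-symmetric bounce that dominates the escape from a vacuum has no unwanted mode.*

Our main tool is Espinosa's tunneling action [14], whose multi-field form appears in Ref. [15]. Espinosa, Jinno and Konstandin derived it by a canonical transformation, and suggested that the exchange of coordinates and momenta is what removes the negative mode [16]. The variables of Sec. III are essentially theirs. With gravity, the absolute minimum property was expected but left unproved in Ref. [14]. We prove it, and derive the spectral statements from it.

Section II gives the precise statement. Section III writes the action as a length, and Sec. IV shows that a shortest path exists and is a bounce. Section V computes the second variation. Section VI treats supercurvature modes, and Sec. VII the Lagrangian reduction. Section VIII assembles the proof, and Sec. IX summarizes it.

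## II. STATEMENT TO BE PROVED

We set $8\pi G=1$. The fields take values in a complete connected Riemannian manifold $\mathcal M$ of dimension $n$. They are minimally coupled to Einstein gravity. The potential $V$ is smooth, and every set $\{V\le c\}$ is compact.

The false vacuum $\phi_F$ is a local minimum and an isolated critical point of $V$. Its energy $V_F$ may have either sign or vanish. Let $\mathcal F$ be the closure of its basin under the flow of $-\nabla V$. Let $\mathcal T$ be the closure of $\mathcal M\setminus\mathcal F$, which we assume nonempty. On $\mathcal F\setminus\{\phi_F\}$ we have $V>V_F$. Both sets are invariant under the descending flow, so

$$V_s:=\min_{\mathcal F\cap\mathcal T}V>V_F$$

is attained at a critical point.

For $ds^2=d\tau^2+a^2d\Omega_3^2$ and fields $\phi(\tau)$, put

$$b=\dot a,\qquad H=b/a,\qquad X=|\dot\phi|^2,\qquad w=V-X/2 .$$

The action, including the Gibbons–Hawking–York term, is

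$$S_E=2\pi^2\int\left[a^3(X/2+V)-3a(b^2+1)\right]d\tau. \tag{2.1}$$

With $D$ the covariant $\tau$-derivative on $\mathcal M$, the background equations are

$$D\dot\phi+3H\dot\phi=\nabla V,\qquad b^2=1-\frac{a^2w}{3},\qquad \dot b=-\frac a3(V+X). \tag{2.2}$$

They imply

$$\dot w=3HX,\qquad \dot H=-\frac1{a^2}-\frac X2 . \tag{2.3}$$

A *pole* is an end at which $a\to0$, $|b|\to1$ and $\dot\phi\to0$. A *bounce* is a solution on $(0,\tau_1)$ with nonconstant $\phi$, with a pole at $\tau=0$ and $\phi(0)\in\mathcal T$. Its other end is as follows.

- If $V_F>0$, there is a second pole at $\tau_1<\infty$, with $\phi(\tau_1)\in\mathcal F$.
- If $V_F\le0$, then $\tau_1=\infty$, $\phi\to\phi_F$ and $\dot\phi\to0$.

Turning points, where $\dot\phi=0$, are allowed. For a de Sitter double well these are the bounces of Ref. [7].

The exponent $B$ is $S_E$ minus the false vacuum action. In the noncompact case the two actions are compared at equal boundary radius. The Hawking–Moss exponent [17] is $B_{HM}=24\pi^2(1/V_F-1/V_s)$ for $V_F>0$. We set $B_{HM}=\infty$ for $V_F\le0$. A bounce is *dominant* if $B\le B_{HM}$ and no bounce has a smaller exponent.

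Now consider a bounce with $X>0$ on $(0,\tau_1)$. Take scalar perturbations proportional to a harmonic with $-\Delta_{S^3}=\lambda$. Let $y/a$ be the Newtonian potential, and let $s$ be the part of $\delta\phi$ orthogonal to $\dot\phi$, as in Ref. [18]. Define

$$m=\nabla V\cdot s,\qquad M(s,s)=\nabla^2V(s,s)-\langle R(s,\dot\phi)\dot\phi,s\rangle-\frac{3m^2}{X},$$

where $R$ is the curvature of $\mathcal M$. The label $\perp$ denotes projection orthogonal to $\dot\phi$. The linearized equations, derived in the Appendix, are

$$-\frac{d}{d\tau}\frac{\dot y}{aX}+\frac y{2a}-\frac{(3-\lambda)y}{a^3X}+\frac mX=0, \tag{2.4}$$

$$-\frac1{a^3}D_\perp(a^3D_\perp s)+Ms+\frac{\lambda s}{a^2}+\frac{4(3-\lambda)y}{a^3X}\nabla^\perp V=0. \tag{2.5}$$

For $\lambda=0$, the O(4)-symmetric sector, these are the Euler–Lagrange equations of

$$I[y,s]=12\mathcal A[y]+\mathcal C[s]+24\int\frac{ym}{X}\,d\tau, \tag{2.6}$$

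where

$$\mathcal A[y]=\int\left(\frac{\dot y^2}{aX}+\frac{y^2}{2a}-\frac{3y^2}{a^3X}\right)d\tau,\qquad \mathcal C[s]=\int a^3\left(|D_\perp s|^2+M(s,s)\right)d\tau .$$

For $n=1$, set $d\eta=d\tau/a$ and $y=\phi_\eta q/2$. Then

$$I=3\int\left[q_\eta^2+(U-3)q^2\right]d\eta,\qquad U=\frac{\phi_\eta^2}{2}+\phi_\eta\left(\frac1{\phi_\eta}\right)_{\eta\eta},$$

which is the quadratic form of Tanaka's operator. The number of negative modes of a form means the largest dimension of a space of smooth, compactly supported variations on which it is negative definite.

A solution of (2.4) and (2.5) is *normalizable* if

$$\int\left[\frac1{aX}\left(|\dot y|^2+\frac{1+b^2}{a^2}|y|^2\right)+a^3\left(|D_\perp s|^2+\frac{1+b^2}{a^2}|s|^2\right)\right]d\tau<\infty. \tag{2.7}$$

The eigenvalue used in open inflation is $p^2=-1-\lambda$. Thus the supercritical modes are the normalizable solutions with $\lambda>0$.

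Finally, the *Lagrangian reduction* is the second variation of the O(4)-symmetric action after the lapse has been eliminated by its constraint [4,5]. The sign of its kinetic term is that of

$$Q=1-\frac{a^2V}{3}=b^2-\frac{a^2X}{6}.$$

**The Main Theorem.** *If some bounce has $B<B_{HM}$, then a dominant bounce exists. For $V_F\le0$, this holds whenever any bounce exists. Every dominant bounce has the following properties.*

*(i) It has no turning point.*

*(ii) The form $I$ has no negative mode.*

*(iii) Equations (2.4) and (2.5) have no nonzero normalizable solution for any complex $\lambda\notin(-\infty,0]$. In particular, there is no supercritical mode, and no physical scalar zero mode with angular momentum $l\ge1$.*

*(iv) If $V_F\le0$ and $Q>0$ throughout, the Lagrangian reduction has exactly one negative mode.*

## III. THE ACTION AS A LENGTH

In this section we express $B$ as the length of a path in the region $w<V(\phi)$.

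For $a>0$ and $b>-1$, regard

$$w=\frac{3(1-b^2)}{a^2},\qquad v=\frac{a^4(2+b)}{3(1+b)^2},\qquad \Theta=\frac{2a^2(1+b+b^2)}{1+b}$$

as functions of $(a,b)$. Differentiation gives

$$d\Theta=6ab\,da-v\,dw. \tag{3.1}$$

Here $2\pi^2v$ is the volume of a ball with boundary radius $a$ in the space of constant curvature $w/3$. At fixed $w$, it ranges over $0<v<\bar v(w)$, where $\bar v=12/w^2$ for $w>0$ and $\bar v=\infty$ otherwise. We may use $(v,w)$ as coordinates. Writing $a^3=\alpha(v,w)$, we have

$$\alpha_v=3b/a,\qquad \alpha_{vv}=-3/a^5<0 .$$

For a path $t\mapsto(\phi,w)$, with a prime denoting $d/dt$, define

$$\sigma=\sqrt{2(V-w)},\qquad P=\sigma|\phi'|,\qquad L(P,w')=\sup_{0<v<\bar v(w)}\left[\alpha(v,w)P-vw'\right]. \tag{3.2}$$

Thus $L$ is nonnegative and lower semicontinuous. It is convex and homogeneous of degree one in the velocity.

Put $\Delta^2=w'^2+3wP^2$. For nonzero velocity, $L$ is finite exactly on the open set $\mathcal O$ where either $w>0$, or $w'>0$ and $\Delta^2>0$. On $\mathcal O$ with $P>0$, the supremum is attained at $a=3P/\Delta$ and $b=w'/\Delta$. Its value is

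$$L=\frac{a^3P}{(1+b)^2}=\frac{27P^4}{\Delta(\Delta+w')^2}=\frac{3(\Delta-w')^2}{w^2\Delta}. \tag{3.3}$$

The last two expressions show that $L$ is smooth on $\mathcal O$ as a function of $(w,\sigma\phi',w')$. Up to orientation, $2\pi^2L$ is the action density of Ref. [14].

Let $J(w)=\int_{V_F}^w\bar v$ for $w\ge V_F$, and $J(w)=0$ otherwise. Then $B_{HM}=2\pi^2J(V_s)$ for every sign of $V_F$. The limits $v\to0$ and $v\to\bar v$ in (3.2) show that $L\ge\max(0,-\bar vw')$. Hence

$$J(w(t_1))\le\int_{t_1}^{t_2}L\,dt+J(w(t_2)). \tag{3.4}$$

This is strict if the right side is finite and $\phi$ is not constant. For $w>0$, exchanging the ball with its complement gives

$$L(P,w')+\bar vw'=L(P,-w'). \tag{3.5}$$

We call a path $\gamma$ on an open interval *admissible* if it has the following properties.

- It is locally Lipschitz, has relatively compact image, and satisfies $w<V(\phi)$.
- Its initial limit points satisfy $w=V(\phi)$ and $\phi\in\mathcal T$.
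- Its final limit points satisfy $w=V(\phi)$ and $\phi\in\mathcal F$, and $w$ has a final limit $w_+$.

We define

$$\mathcal B[\gamma]=2\pi^2\left(\int L\,dt+J(w_+)\right),\qquad B_*=\inf_\gamma\mathcal B[\gamma]. \tag{3.6}$$

**Proposition 1.** *The exponent of every bounce is finite and equals $2\pi^2\left(\int L\,d\tau+J(w_+)\right)$. If $V_F\le0$, then $b\ge1$ and $\int a^3X\,d\tau<\infty$.*

*Proof.* By (2.3), $H$ is strictly decreasing. If $V_F\le0$, then $H>0$ throughout, since otherwise $a$ would return to zero in finite time. So $w$ increases to $V_F$, and $b\ge1$. If $V_F>0$, then once $b<0$, $w$ decreases to $w_+>0$. In both cases $b>-1$.

On a solution, $P=X$ and $\dot w=\alpha_vP$. The supremum in (3.2) is therefore attained at the solution's own $(a,b)$. By (3.1),

$$L=a^3X-6ab^2+\dot\Theta .$$

By the constraint, $a^3X-6ab^2$ is the integrand of (2.1). Also $\Theta\to0$ at the first pole. If $V_F>0$, then $\Theta\to12/w_+$ at the second pole, and the false vacuum action is $-24\pi^2/V_F$. This gives the formula.

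Suppose $V_F\le0$, and put $e=V_F-w$. Regard $\Theta$ as a function of $(a,w)$. The boundary term in $B/2\pi^2$ is

$$\Theta(a,V_F)-\Theta(a,w)=-\int_w^{V_F}v\,dw,$$

whose modulus is at most $a^4e/4$. At large $\tau$ we have $V\ge V_F$, so $X\ge2e$ and $\dot e\le-6He$. Thus $e=O(a^{-6})$, and the boundary term vanishes. The same estimate gives $\int a^3X\,d\tau\le\frac13\int a^4dw<\infty$. Finally, $L\le a^3X$. ∎

**Proposition 2.** *A bounce with $B\le B_{HM}$ satisfies $B\ge B_*$. If equality holds, it has no turning point and is itself an admissible path.*

*Proof.* Call the turning points and the two ends *stops*. Let $t_0$ be the last stop with $\phi\in\mathcal T$. Let $t_1\ge t_0$ be the first stop from then on with $\phi\in\mathcal F$.

If $t_0=t_1$, then $w(t_0)\ge V_s$. Proposition 1 and (3.4) give $B>B_{HM}$, which is excluded. So the piece $(t_0,t_1)$ contains no stop and is admissible. By (3.4) its action is at most $B$. The inequality is strict if anything has been discarded, because $\phi$ is nonconstant on every interval. ∎

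## IV. EXISTENCE OF A MINIMIZING BOUNCE

The purpose of this section is the following minimum principle. Subsections A, B and C treat existence, the field equations and the boundary conditions in turn.

**Theorem 1.** *If $B_*<B_{HM}$, there is a bounce with exponent $B_*$.*

### A. A minimizing path

**Proposition 3.** *If $B_*<B_{HM}$, the infimum in (3.6) is attained.*

*Proof.* Take a minimizing sequence $\gamma_j=(\phi_j,w_j)$. By (3.4), we may assume $w_j\le w_1$ for a constant $w_1<V_s$. If $V_F\le0$, we take $w_1=V_F$.

Fix $v_0$ with $0<v_0<\bar v(w_1)$. The bound $L\ge v_0\max(0,-w')$ controls the total decrease of $w_j$. Since $w_j$ starts at or above $\min V$ and stays below $w_1$, its range and total variation are uniformly bounded. The bound $L\ge\alpha(v_0,w)P-v_0w'$ then controls $\int P\,dt$. Outside the compact set $\{V\le w_1+1\}$ we have $\sigma\ge1$. By completeness, all the $\phi_j$ lie in one compact set.

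Parametrize each path on $(0,1)$ proportionally to $\int(P+|w'|)dt$. Since

$$(\sigma^3)'=3\sigma(\nabla V\cdot\phi'-w'),$$

the functions $w_j$ and $\sigma_j^3$ are uniformly Lipschitz. Along a subsequence they converge uniformly to $w$ and $\sigma^3$, with $\sigma(0)=\sigma(1)=0$.

Choose $\delta>0$ with $w_1+2\delta^2<V_s$. On an interval where $\sigma_j\le2\delta$, we have $V(\phi_j)<V_s$. There $\phi_j$ stays in exactly one of $\mathcal T$ and $\mathcal F$.

Only finitely many components of $\{\sigma>0\}$ contain a point with $\sigma\ge\delta$. Their complement in $[0,1]$ consists of finitely many closed gaps, possibly single points. On a fixed neighborhood of each gap, $\sigma_j<2\delta$ for large $j$. Passing to a subsequence, each gap therefore has a definite type, $\mathcal T$ or $\mathcal F$. The first gap has type $\mathcal T$ and the last has type $\mathcal F$. Hence some component lies between a gap of type $\mathcal T$ and a following gap of type $\mathcal F$.

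On this component the $\phi_j$ are locally uniformly Lipschitz. A subsequence converges to an admissible path $\gamma$. A nonnegative, lower semicontinuous integrand that is convex in the velocity gives a functional that is lower semicontinuous under such convergence [19]. We apply this on each compact subinterval, and apply (3.4) to the remaining part of $\gamma_j$. This yields $\mathcal B[\gamma]\le B_*$. ∎

### B. The field equations

**Proposition 4.** *The minimizer, suitably parametrized, solves (2.2) with $a>0$ and $X>0$.*

*Proof.* Use arclength as the parameter. The velocity lies in $\mathcal O$ almost everywhere, but may come arbitrarily close to its boundary. We therefore begin with variations that keep $w(t)$ fixed.

On a short interval write $\phi'=E(\phi)u/\sigma$, where $E$ is an orthonormal frame and $u\in L^\infty$. Then $L$ depends only on $(w,|u|,w')$. Vary $u$ only on a set $\Omega$ of positive measure on which $(w,u,w')$ stays in a compact subset of $\mathcal O$. The action and the endpoint of $\phi$ are $C^1$ functions of this variation, and the endpoint map is a submersion.

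The Lagrange multiplier rule gives a Lipschitz covector $p$ that solves the linear adjoint equation on the whole interval. It satisfies $\partial L/\partial u=E^Tp/\sigma$ almost everywhere on $\Omega$. This condition determines $p$, so enlarging $\Omega$ does not change $p$. The relation therefore holds almost everywhere.

By (3.2), $\partial L/\partial u=a^3u/|u|$, and this derivative vanishes at $u=0$. Thus $p$ is parallel to $\phi'$. Consequently the frame derivatives in the adjoint equation combine into the connection of $\mathcal M$, and

$$p=a^3\sigma\frac{\phi'}{|\phi'|},\qquad \frac{Dp}{dt}=\frac{|p||\phi'|}{\sigma^2}\nabla V. \tag{4.1}$$

By Gronwall's inequality, $p$ vanishes everywhere or nowhere. In the first case $\phi$ would be a constant in $\mathcal F\cap\mathcal T$, giving $\mathcal B\ge B_{HM}$. So $p\neq0$, and $a=(|p|/\sigma)^{1/3}$ is positive and locally Lipschitz.

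We have $w'=3bP/a$ and $b^2=1-a^2w/3$, so $|\phi'|$ is locally bounded below. We may thus use $d\tau=|d\phi|/\sigma$. Then $X=\sigma^2$, and (4.1) becomes

$$D(a^3\dot\phi)=a^3\nabla V .$$

Differentiating $|p|^2=2a^6(V-w)$ gives $\dot w=3X\dot a/a$. Hence $\dot a=b$.

It remains to obtain the equation for $\dot b$. Finite action forbids a descent from $w>0$ to $w=0$, so $\{w\le0\}$ is an initial subinterval, possibly empty. There $b=\sqrt{1-a^2w/3}$, and differentiation gives the required equation.

Where $w>0$, we can vary $w$ freely. The Euler–Lagrange equation shows that $v=-\partial L/\partial w'$ is locally Lipschitz, and hence so is $b$. By (3.1) and (3.2), $(\phi,a,b)$ is then stationary for

$$W=\int\left(a^3P-6ab\,a'\right)dt,\qquad w=\frac{3(1-b^2)}{a^2}. \tag{4.2}$$

Varying $a$ at fixed $b$ gives $3a^2X+2a^2w+6a\dot b=0$, which is the last equation in (2.2).

At a junction of the two regions, the limit of $b$ from the side $w>0$ is $\pm1$. It cannot be $-1$, since $w$ would then be decreasing from zero. So $b$ is continuous, and the solution is classical throughout. ∎

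### C. The boundary conditions

**Proposition 5.** *The solution of Proposition 4 is a bounce.*

*Proof.* Let its interval be $(\tau_-,\tau_+)$. The functions $\phi$ and $w$ are bounded, and $X\to0$ at both ends.

Suppose $\tau_-=-\infty$. If $H>0$ somewhere, then $a\to0$ and $b\to1$ in the infinite past, which is impossible. If $H\le0$ everywhere, then $w$ is positive and nonincreasing. So $a$ is bounded in the past, and $\dot H\le-1/a^2$ makes $H$ positive there. This is again a contradiction.

Thus $\tau_-$ is finite, and $\phi\to\phi_0$ and $a\to a_0$ there. Since $V(\phi_0)<V_s$, the point $\phi_0$ is interior to $\mathcal T$.

Suppose $a_0>0$. The solution then extends through $\tau_-$, and $\nabla V(\phi_0)\ne0$ by uniqueness. At $\tau_-+\epsilon$, the quantity $X$ is of exact order $\epsilon^2$. By (3.3), the initial piece costs at least $c\epsilon^3$ for some $c>0$.

Replace this piece by the ascending unit-speed gradient line that arrives at $\phi(\tau_-+\epsilon)$. Along it, take $dw=dV/2$, with $w$ matched at the arrival point. Traced backward, this path meets $w=V$ within a length $O(\epsilon^2)$, at a point of $\mathcal T$. Along it, $w'$ is bounded below by a positive constant and $P=O(\epsilon)$. By (3.3), its cost is $O(\epsilon^6)$. This contradicts minimality. Hence $a_0=0$, and $\tau_-$ is a pole.

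If $V_F>0$, then $w>0$ near $\tau_+$. By (3.5), the final piece starting at $\tau$, together with the term $J(w_+)$, costs

$$\frac{12}{V_F}-\frac{12}{w(\tau)}+\int L(P,-w')\,dt .$$

The preceding argument now applies with time reversed and $\mathcal F$ in place of $\mathcal T$. It gives the second pole.

If $V_F\le0$, then $J(w_+)<\infty$ forces $\phi\to\phi_F$, and $b\ge1$ throughout. A finite $\tau_+$ would be a regular point with $\phi=\phi_F$ and $\dot\phi=0$, making $\phi$ constant. Hence $\tau_+=\infty$. ∎

Propositions 1, 3, 4 and 5 prove Theorem 1.

## V. THE SECOND VARIATION

We now show that $I$ is the Hessian of $\mathcal B$.

**Theorem 2.** *Take a bounce without turning points, and smooth compactly supported $y$ and $s$. Let $\gamma_\epsilon$ be the path $\left(\exp_\phi(\epsilon s),\,w+6\epsilon y/a^3\right)$. Then*

$$\mathcal B[\gamma_\epsilon]=B+\pi^2\epsilon^2I[y,s]+o(\epsilon^2).$$

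*Proof.* Up to fixed boundary terms, $\int L\,dt$ is the maximum of $W$ over $v$ at fixed $(\phi,w)$. This maximum is nondegenerate, and the bounce is a stationary point of $W$. It therefore suffices to compute the Hessian of $W$ in any coordinates, and to maximize it at fixed $\delta w$ and $s$.

Put $a\to a(1+\epsilon\xi)$ and $b\to b+\epsilon\beta$. Then $w\to w+\epsilon\omega+\epsilon^2\omega_2+\cdots$, where

$$\omega=-\frac{6b\beta}{a^2}-2w\xi,\qquad \omega_2=3w\xi^2+\frac{12b\beta\xi-3\beta^2}{a^2}.$$

Introduce $\theta$ and $y$ by

$$\beta=b\xi-\theta,\qquad y=a(b\theta-\xi). \tag{5.1}$$

Then $\omega=6y/a^3$, so $\theta$ parametrizes the variations at fixed $\omega$.

Since $\dot\phi\cdot Ds=-m$, to second order we have

$$\sigma^2\to X+2\epsilon(m-\omega)+\epsilon^2\left[\nabla^2V(s,s)-2\omega_2\right],$$

$$|\dot\phi|^2\to X-2\epsilon m+\epsilon^2\left[|D_\perp s|^2+\frac{m^2}{X}-\langle R(s,\dot\phi)\dot\phi,s\rangle\right].$$

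The square root of their product is

$$P=X-\epsilon\omega+\epsilon^2\left[\frac{|D_\perp s|^2+M(s,s)}2+\frac{4m\omega-\omega^2}{2X}-\omega_2\right].$$

The coefficient of $\epsilon^2$ in $W$ is therefore

$$W_2=\frac12\mathcal C[s]+\int\left(\frac{12my}{X}-\frac{18y^2}{a^3X}+K\right)d\tau, \tag{5.2}$$

with

$$K=-a^3\omega_2-3a^3\xi\omega+3a^3X\xi^2-6a(\beta+b\xi)\frac{d(a\xi)}{d\tau}-6ab\beta\xi .$$

We use $\dot b=-a(w+\tfrac32X)/3$, the constraint, and (5.1). Writing $\simeq$ for equality up to a total derivative, we find successively

$$K\simeq3a\beta^2-6ab\beta\xi+a^3\left(2w+\tfrac32X\right)\xi^2-6a^2\beta\dot\xi,$$

$$K\simeq3a\theta^2+3a\xi^2+6a^2\theta\dot\xi, \tag{5.3}$$

$$K\simeq-\tfrac32a^3X\theta^2-6a\theta\dot y+\frac{3y^2}{a}.$$

Completing the square gives

$$W_2=\frac12I[y,s]-\frac32\int a^3X\left(\theta+\frac{2\dot y}{a^2X}\right)^2d\tau. \tag{5.4}$$

The maximum over $\theta$ is $I/2$. ∎

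## VI. SUPERCURVATURE MODES

For one field, $\lambda$ is just the eigenvalue of a Schrödinger operator. For several fields it also enters the mixing term in (2.5), so a separate argument is needed.

**Theorem 3.** *If $I\ge0$, then (2.4) and (2.5) have no nonzero normalizable solution with $\lambda\notin(-\infty,0]$.*

*Proof.* Choose compactly supported cutoffs $\chi_j(\log a)$ with $\chi_j\to1$ and $|\dot\chi_j|\le\mathrm{const}\,|b|/a$. Extend the forms to complex functions as Hermitian forms, and put

$$A=\mathcal A[\chi_jy],\qquad C=\mathcal C[\chi_js],\qquad c=\int\frac{\chi_j^2\bar ym}{X}\,d\tau,$$

$$Y=\int\frac{|y|^2}{a^3X}\,d\tau,\qquad S=\int a|s|^2d\tau .$$

Since $I\ge0$, we have $A\ge0$, $C\ge0$ and $|c|^2\le AC/12$.

Multiply (2.4) by $\chi_j^2\bar y$ and (2.5) by $a^3\chi_j^2\bar s$, and integrate. The terms containing $\dot\chi_j$ tend to zero by (2.7). Thus, as $j\to\infty$,

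$$A+\lambda Y+c=o(1),\qquad C+\lambda S+4(3-\lambda)\bar c=o(1). \tag{6.1}$$

Eliminating $c$ gives

$$C+\lambda S-4(3-\lambda)(A+\bar\lambda Y)=o(1). \tag{6.2}$$

If $\lambda$ is not real, the imaginary part of (6.2) gives $S+4A+12Y=o(1)$. Hence $S=Y=0$.

If $\lambda\ge3$, every term in (6.2) is nonnegative, so $S=0$. Then $c=0$, and (6.1) gives $Y=0$.

If $0<\lambda<3$, put $\mu=3-\lambda$. From (6.1),

$$\left(4\mu A+C+8\mu\,\mathrm{Re}\,c\right)+\lambda(4\mu Y+S)=o(1).$$

The first bracket is nonnegative, because $16\mu^2|c|^2\le\frac43\mu^2AC\le4\mu AC$. Again $S=Y=0$. ∎

## VII. NEGATIVE MODES IN THE LAGRANGIAN REDUCTION

Restore the lapse $N$ in (2.1). The term $-3aa'^2/N$ is the stationary value of $3aNb^2-6aba'$ with respect to $b$. After this substitution, eliminating $N$ gives the functional $W$ of (4.2). Eliminating $b$ as well therefore gives the Euclidean action with its constraint solved.

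It follows that the Lagrangian reduction, in the gauge $\delta\phi\perp\dot\phi$, is $2\pi^2\mathcal L[\xi,s]$. Here $\mathcal L$ is the stationary value of $W_2$ with respect to $\theta$ at fixed $(\xi,s)$.

By (5.1)–(5.3), the coefficient of $\theta^2$ at fixed $\xi$ is $-18Q/(aX)$. Hence, when $Q>0$,

$$\mathcal L[\xi,s]=\max_\theta W_2. \tag{7.1}$$

Its kinetic term for $\xi$ is the familiar $a^5X\dot\xi^2/(2Q)$ [5,13].

**Theorem 4.** *Let $V_F\le0$. If a bounce without turning points has $I\ge0$ and $Q>0$, then $\mathcal L$ has exactly one negative mode.*

*Proof.* Put

$$y_0=\exp\left(-\int_0^\tau\frac{aX}{2b}\,d\tau\right).$$

By Proposition 1, $y_0$ lies between two positive constants.

We first show that there is at most one negative mode. Given compactly supported $\xi$, solve

$$\xi=-\frac{2b\dot y}{a^2X}-\frac ya \tag{7.2}$$

for $y$, with $y=0$ near $\tau=0$. Beyond the support of $\xi$, the solution is a multiple of $y_0$. So $y$ has compact support provided $\xi$ satisfies one linear condition. For such $\xi$, choose $\theta=-2\dot y/(a^2X)$, which is consistent with (5.1). Equations (7.1) and (5.4) give

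$$\mathcal L[\xi,s]\ge\tfrac12I[y,s]\ge0 .$$

Thus $\mathcal L\ge0$ on a subspace of codimension at most one.

Next suppose that $\mathcal L[\xi,0]\ge0$ for all compactly supported $\xi$. A nonnegative Sturm–Liouville form with positive leading coefficient has a nowhere vanishing solution of its Euler–Lagrange equation [20]. Let $\xi$ be such a solution on $(0,\infty)$.

Together with its maximizing $\theta$, it is stationary for $W_2$ restricted to $s=0$. By (5.4), the associated $y$ obeys (7.2), and also (2.4) with $\lambda=m=0$. Write $y=y_0z$ and $f=y_0^2\dot z/(aX)$. These two equations become

$$\xi=-\frac{2bf}{ay_0},\qquad \dot f=-3\rho\,y_0^2z,\qquad \rho=\frac{Q}{a^3b^2X}=\frac1{a^3X}-\frac1{6ab^2}>0 .$$

We may assume $f>0$, so that $z$ is strictly increasing.

The integral of $\rho$ diverges at $\tau=0$. It also diverges at infinity. Indeed, by Proposition 1 and the Cauchy–Schwarz inequality, $\int_1^T d\tau/(a^3X)$ grows at least quadratically in $T$, whereas $\int_1^Td\tau/(ab^2)=O(T)$.

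If $z>0$ somewhere, it follows that $f\to-\infty$ as $\tau\to\infty$. Otherwise $z<0$ everywhere, and $f\to-\infty$ as $\tau\to0$. Both cases contradict $f>0$. So a negative mode exists. ∎

**Remark.** If $Q<0$ somewhere, rapid oscillations give infinitely many negative modes of $\mathcal L$ [4,5]. Theorem 4 supplies the other half of the pattern found numerically in Refs. [5,11]. Theorems 1–3 do not depend on the sign of $Q$.

## VIII. A PROOF OF THE MAIN THEOREM

Suppose some bounce has $B<B_{HM}$. By Proposition 2, $B_*<B_{HM}$. Theorem 1 then gives a bounce with exponent $B_*$, and Proposition 2 shows that it is dominant.

Now take any dominant bounce, including one with $B=B_{HM}$. Proposition 2 gives $B\ge B_*$. If $B>B_*$, then $B_*<B_{HM}$, and Theorem 1 gives a bounce with a smaller exponent. This is impossible, so $B=B_*$.

By Proposition 2, the bounce has no turning point and minimizes $\mathcal B$. This proves (i). Theorem 2 gives (ii), Theorem 3 gives (iii), and Theorem 4 gives (iv). ∎

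## IX. SUMMARY

We have extended the no-negative mode theorem to any number of fields, to landscapes with many vacua, and to all signs of the vacuum energy. In Sec. III the exponent was written as a length. In Sec. IV a shortest path was shown to exist and to be a regular bounce. The identity (5.4) turned this minimum property into the absence of negative modes. Sections VI and VII then excluded supercritical modes and established the single Lagrangian negative mode of noncompact bounces with $Q>0$.

Like Ref. [7], we have compared only O(4)-symmetric solutions, and we have not shown that they dominate over all others. The theorem does not exclude O(4)-symmetric zero modes or subcritical supercurvature modes. It determines the spectra of the reduced actions, but does not derive the integration contour of the gravitational path integral.

## APPENDIX

We derive (2.4) and (2.5). In the longitudinal gauge,

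$$ds^2=(1+2\Psi)d\tau^2+a^2(1-2\Psi)d\Omega_3^2,\qquad \delta\phi=\varphi,$$

where the harmonic is suppressed. The two Einstein constraints and the field equation [18,21], continued to Euclidean time, read

$$\frac{d(a\Psi)}{d\tau}=\frac a2\,\dot\phi\cdot\varphi,\qquad \frac{2(3-\lambda)}{a^2}\Psi=D\dot\phi\cdot\varphi-\dot\phi\cdot D\varphi+X\Psi, \tag{A1}$$

$$D^2\varphi+3HD\varphi-\frac{\lambda}{a^2}\varphi-\nabla_\varphi\nabla V+R(\varphi,\dot\phi)\dot\phi=4\dot\Psi\dot\phi+2\Psi\nabla V. \tag{A2}$$

Put $y=a\Psi$ and $\varphi=h\dot\phi+s$. Then (A1) becomes

$$h=\frac{2\dot y}{aX},\qquad \dot h-\Psi=\frac{2m}{X}-\frac{2(3-\lambda)y}{a^3X}. \tag{A3}$$

Eliminating $h$ gives (2.4).

Differentiating the background equation gives

$$D^2\dot\phi+3HD\dot\phi+3\dot H\dot\phi=\nabla_{\dot\phi}\nabla V .$$

Hence $h\dot\phi$ contributes $2\dot h\nabla^\perp V$ to the orthogonal component of the left side of (A2). We also have

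$$(D^2s)^\perp=D_\perp^2s-\frac mX\nabla^\perp V .$$

Projecting (A2) and substituting (A3) for $\dot h-\Psi$ gives (2.5).
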